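\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}[1]{\textup{(F$_{#1}$)}}
\newcommand{\cG}[1]{\textup{(G$_{#1}$)}}

\begin{document}

\title[Frequently hypercyclic composition operators]{A characterization of frequently hypercyclic composition operators}
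\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darji and Pires proved that chaos and frequent hypercyclicity are equivalent for composition operators on $L^p$ induced by dissipative maps of bounded distortion. We characterize the frequently hypercyclic composition operators on $L^p$ with no assumption on the map. They are the hypercyclic ones whose unimodular eigenvectors span a dense subspace, and each of them has an ergodic measure with full support. It follows that every chaotic composition operator is frequently hypercyclic. The converse holds for all dissipative maps, whatever their distortion, and fails for an irrational rotation. It also follows that frequent hypercyclicity passes to the inverse, and that every hypercyclic odometer is frequently hypercyclic. The characterization extends to weighted composition operators on separable Banach function spaces that do not contain $c_0$.
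\end{abstract}

\maketitle

\section{Introduction}

An operator on a separable Banach space is \emph{chaotic} if it has a dense orbit and a dense set of periodic points. It is \emph{frequently hypercyclic}, a notion due to Bayart and Grivaux \cite{BG06}, if one of its orbits visits each non-empty open set with positive lower density. Neither property implies the other \cite{BG07,M17}, and the inverse of a frequently hypercyclic operator need not be frequently hypercyclic \cite{M22}. Even on Hilbert space, a chaotic and frequently hypercyclic operator may have no ergodic measure with full support \cite{GMM}.

Weighted shifts behave better. Bayart and Ruzsa \cite{BR} showed that chaos and frequent hypercyclicity are equivalent for weighted shifts on $\ell_p$. Charpentier, Grosse-Erdmann and Menet \cite{CGM} extended this to sequence spaces with a boundedly complete unconditional basis. Darji and Pires \cite[Theorem 3.7]{DP} proved the equivalence for composition operators $T_f\varphi=\varphi\circ f$ on $L^p$ when $f$ is bijective, dissipative and of bounded distortion; see \cite{BBP} for weighted operators in that setting. They asked whether bounded distortion is needed, and what happens for conservative or non-bijective maps.

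In the conservative case, attention has centred on odometers \cite{BDDD}. Darji, Gomes and Var\~ao \cite{DGV} showed that hypercyclicity and chaos coincide for them, and asked whether a hypercyclic odometer can fail to be frequently hypercyclic or distributionally chaotic. Bayart and Matheron \cite{BM} gave sufficient conditions for a composition operator to be frequently hypercyclic, based on periodic points as in \cite{GMM}, and used them to produce frequently hypercyclic odometers.

In this article we give a necessary and sufficient condition, valid for every $f$ (Theorem~\ref{thm:Lp}). The operator $T_f$ is frequently hypercyclic exactly when the space is a countable union of invariant sets of finite measure, the eigenfunctions of $f$ generate the $\sigma$-algebra, and $f$ has no absolutely continuous invariant probability measure. It is chaotic exactly when, in addition, the eigenvalues can be taken to be roots of unity. Thus chaos always implies frequent hypercyclicity (Corollary~\ref{cor:chaos}). The converse is true for every dissipative map (Theorem~\ref{thm:diss}) and false in general (Example~\ref{ex:rot}). Together with Theorem~\ref{thm:SC} and Corollary~\ref{cor:odo}, these results answer Problems 6.1--6.4 of \cite{DP}, as far as chaos and frequent hypercyclicity are concerned, and Question~2 of \cite{DGV}. The same proofs apply to weighted composition operators on Banach function spaces (Theorem~\ref{thm:E}).

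For necessity, we start from an invariant measure, supplied by the work of Grivaux and Matheron \cite{GM} and of Grivaux and L\'opez-Mart\'inez \cite{GL}. Its pointwise quantiles give a positive function that allows us to truncate orbits, and bounded recurrent orbits yield eigenvectors by another theorem of \cite{GL}. For sufficiency, we represent $f$ as a rotation and obtain the ergodic measure as the image of a Haar measure under a generic equivariant map. Random rotations of eigenvectors were used to prove frequent hypercyclicity by Grivaux \cite{G}, and Baire category is a familiar source of ergodic measures with full support (see \cite{CS}). What drives our construction is that the underlying measure is singular with respect to its average over the rotation group.

Section~2 collects definitions and the results we quote. Section~3 states the main results, Section~4 applies them to rotations and odometers, Section~5 contains the proofs, and Section~6 lists two problems.

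\section{Definitions and Background Results}

\subsection{Topological dynamics of linear operators}

Let $T$ be a bounded operator on a separable infinite-dimensional Banach space $\cH$ over $\K=\R$ or $\C$. Write $\mathcal N(\varphi,U)=\{n\in\N: T^n\varphi\in U\}$.

\begin{definition}
The operator $T$ is hypercyclic (respectively reiteratively hypercyclic, frequently hypercyclic) if there is $\varphi\in\cH$ such that, for each non-empty open set $U$, the set $\mathcal N(\varphi,U)$ is non-empty (respectively has positive upper Banach density, has positive lower density). A vector $\varphi$ is reiteratively recurrent if $\mathcal N(\varphi,U)$ has positive upper Banach density for each neighbourhood $U$ of $\varphi$. We call $T$ ergodic if it has an ergodic invariant Borel probability measure with full support.
\end{definition}

By Birkhoff's theorem, almost every vector is frequently hypercyclic for an ergodic measure with full support. The same theorem, applied to a countable base of open sets, shows that almost every vector is reiteratively recurrent for any invariant probability measure.

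We denote by $\T$ the unit circle and by $\U$ the group of roots of unity. For a subgroup $\Gamma\subseteq\T$, a \emph{$\Gamma$-eigenvector} is an eigenvector with eigenvalue in $\Gamma$, taken in the complexification if $\K=\R$. The periodic points of $T$ are dense if and only if the $\U$-eigenvectors span a dense subspace.

\begin{theorem}[{\cite[Theorems 1.3 and 1.7]{GL}}]\label{thm:GL}\
\begin{enumerate}[label=(\alph*)]
\item If $\cH$ is reflexive and the reiteratively recurrent vectors are dense, then $T$ has an invariant Borel probability measure with full support.
\item If $\cH$ is a complex Hilbert space, then every reiteratively recurrent vector with bounded orbit lies in the closed span of the $\T$-eigenvectors.
\end{enumerate}
\end{theorem}

The operator $T$ satisfies the \emph{Frequent Hypercyclicity Criterion} (FHC) if there are a dense set $\cH_0$ and a map $S:\cH_0\to\cH_0$ such that, for $\varphi\in\cH_0$, we have $TS\varphi=\varphi$ and both $\sum T^n\varphi$ and $\sum S^n\varphi$ converge unconditionally. Such an operator is chaotic and frequently hypercyclic \cite{BGE}.

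\subsection{Measurable dynamics}

Throughout, $(X,\cB,\mu)$ is a $\sigma$-finite measure space and $f:X\to X$ is a measurable map with $\mu\circ f^{-1}\ll\mu$. We do not assume that $f$ is injective or surjective. Relations between sets or functions on $X$ are understood modulo $\mu$-null sets. The composition operator $T_f$ is bounded on $L^p(X)$, $1\le p<\infty$, if and only if there is $c>0$ with
\begin{equation}\label{star}
\mu(f^{-1}(B))\le c\,\mu(B)\quad\text{for all }B\in\cB.\tag{$\star$}
\end{equation}

A set $A\in\cB$ is \emph{invariant} if $f^{-1}(A)=A$, and \emph{wandering} if the sets $f^{-n}(A)$, $n\ge0$, are pairwise disjoint. The map $f$ is \emph{dissipative} if $X$ is a countable union of wandering sets. An \emph{eigenfunction} of $f$ is a bounded measurable function $e:X\to\C$ with $e\circ f=\gamma e$ for some eigenvalue $\gamma\in\T$.

As in \cite{DP}, we call $(X,\cB,\mu,f)$ a \emph{measurable system} if $f$ is bijective and bimeasurable, $\mu\circ f^{-1}$ is equivalent to $\mu$, and \eqref{star} holds. For these systems our definition of dissipativity is the usual one. A measurable system satisfies the \emph{Summability Condition} (SC) if, for each $\epsilon>0$, each set $B$ of finite measure has a measurable subset $B'$ with $\mu(B\setminus B')<\epsilon$ and $\sum_{n\in\Z}\mu(f^n(B'))<\infty$.

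\begin{theorem}[{\cite[Theorems 3.1 and 3.2]{DP}}]\label{thm:DP}
A measurable system satisfies (SC) if and only if $f$ is dissipative and the periodic points of $T_f$ are dense in $L^p(X)$. In that case $T_f$ satisfies (FHC).
\end{theorem}

\subsection{Banach function spaces}

A \emph{Banach function space} is a Banach space $E$ of measurable functions $X\to\K$ with two properties: it contains a strictly positive function, and if $\varphi\in E$ and $\psi$ is measurable with $|\psi|\le|\varphi|$, then $\psi\in E$ and $\|\psi\|\le\|\varphi\|$. We write $E_\C$ for the space of complex measurable functions with modulus in $E$. We always assume that $E$, and in particular $L^p(X)$, is separable and infinite-dimensional. We use the following standard facts; see \cite[Chapter 4]{AB}.

\begin{enumerate}[label=(B\arabic*)]
\item In any Banach function space, a norm convergent sequence has a subsequence that converges a.e.\ to the same limit and is dominated by an element of the space.
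\item Since $E$ is separable, its norm is order continuous. So a dominated, a.e.\ convergent sequence converges in norm.
\item A Banach lattice contains no copy of $c_0$ if and only if every increasing, norm bounded sequence of positive elements converges. It is reflexive if and only if, in addition, it has no sublattice isomorphic to $\ell_1$.
\end{enumerate}

A \emph{weighted composition operator} on $E$ is a bounded operator of the form $T\varphi=w\cdot(\varphi\circ f)$, with $w:X\to\K\setminus\{0\}$ measurable. Excluding zeros of $w$ loses nothing, because a hypercyclic operator has dense range. The same formula defines $T$ on $E_\C$.

\section{Statement of the Main Results}

\subsection{The characterization on $L^p$}

Let $\Gamma$ be a subgroup of $\T$. We consider three conditions on $f$.

\begin{itemize}[leftmargin=3.5em]
\item[(F)] $X$ is a countable union of invariant sets of finite measure.
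\item[\cG{\Gamma}] There is a sequence of eigenfunctions of $f$, with eigenvalues in $\Gamma$, that generates $\cB$ modulo null sets.
\item[(N)] No $f$-invariant probability measure is absolutely continuous with respect to $\mu$.
\end{itemize}

\begin{theorem}[Characterization on $L^p$]\label{thm:Lp}
Let $f$ satisfy \eqref{star} and let $1\le p<\infty$. The following are equivalent for $T_f$ acting on $L^p(X)$.
\begin{enumerate}[label=(\alph*)]
\item $T_f$ is reiteratively hypercyclic;
\item $T_f$ is frequently hypercyclic;
\item $T_f$ is ergodic;
\item $T_f$ is hypercyclic and its $\T$-eigenvectors span a dense subspace;
\item $f$ satisfies \textup{(F)}, \cG{\T} and \textup{(N)}.
\end{enumerate}
Moreover, $T_f$ is chaotic if and only if $f$ satisfies \textup{(F)}, \cG{\U} and \textup{(N)}.
\end{theorem}

\subsection{Weighted operators on Banach function spaces}

For a weighted composition operator $T$, Condition (F) is replaced by the following one.

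\begin{itemize}[leftmargin=3.5em]
\item[\cF{\Gamma}] There are $\Gamma$-eigenvectors $v_1,v_2,\ldots\in E_\C$ of $T$ with $X=\bigcup_j\{v_j\ne0\}$.
\end{itemize}

\begin{theorem}[Characterization, general case]\label{thm:E}
Let $T$ be a weighted composition operator on $E$. Consider the following statements.
\begin{enumerate}[label=(\alph*)]
\item $T$ is reiteratively hypercyclic;
\item $T$ is frequently hypercyclic;
\item $T$ is ergodic;
\item $T$ is hypercyclic and its $\T$-eigenvectors span a dense subspace of $E_\C$;
\item \cF{\T}, \cG{\T} and \textup{(N)} hold.
\end{enumerate}
Then $(e)\Leftrightarrow(d)\Leftrightarrow(c)\Rightarrow(b)\Rightarrow(a)$, and $T$ is chaotic if and only if \cF{\U}, \cG{\U} and \textup{(N)} hold. If $E$ contains no copy of $c_0$, then all five statements are equivalent.
\end{theorem}

The hypothesis on $c_0$ cannot be dropped: there is a frequently hypercyclic weighted shift on $c_0(\Z)$ that is not ergodic \cite{GM}.

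\begin{corollary}\label{cor:chaos}
Every chaotic weighted composition operator on $E$ is ergodic, and hence frequently hypercyclic.
\end{corollary}
\begin{proof}
A chaotic operator satisfies (d).
\end{proof}

\begin{corollary}\label{cor:inverse}
Suppose that $E$ contains no copy of $c_0$. If a frequently hypercyclic weighted composition operator $T$ on $E$ is invertible, then $T$ and $T^{-1}$ have a common frequently hypercyclic vector.
\end{corollary}
\begin{proof}
The measure given by (c) is ergodic for both $T$ and $T^{-1}$.
\end{proof}

\subsection{Dissipative maps and the Summability Condition}

The next theorem removes bounded distortion and bijectivity from \cite[Theorem 3.7]{DP}.

\begin{theorem}[Dissipative case]\label{thm:diss}
Suppose that $f$ is dissipative and that $E$ contains no copy of $c_0$. For a weighted composition operator $T$ on $E$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
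\item $T$ is reiteratively hypercyclic;
\item $T$ is frequently hypercyclic;
\item $T$ is chaotic.
\end{enumerate}
If $(X,\cB,\mu,f)$ is a dissipative measurable system and $T=T_f$ on $L^p(X)$, then they are also equivalent to \textup{(SC)} and to \textup{(F)}.
\end{theorem}

Our last result was proved for $p\ge2$ in \cite[Theorem 3.1]{DP}.

\begin{theorem}\label{thm:SC}
For a measurable system and any $1\le p<\infty$, the operator $T_f$ satisfies \textup{(FHC)} on $L^p(X)$ if and only if \textup{(SC)} holds.
\end{theorem}

\section{Applications and Examples}

For group rotations, Theorem~\ref{thm:Lp} reduces to a single condition on the measure.

\begin{theorem}\label{thm:group}
Let $X$ be an infinite compact metrizable abelian group with Haar measure $\eta$, and let $f$ be the translation by an element that generates a dense subgroup. Let $\mu$ be a Borel probability measure satisfying \eqref{star}. Then $T_f$ on $L^p(X,\mu)$ is hypercyclic if and only if it is frequently hypercyclic, if and only if $\mu\perp\eta$.
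\end{theorem}
\begin{proof}
The characters of $X$ are eigenfunctions. They generate $\cB$ and span a dense subspace of the complex space $L^p(X,\mu)$. Also (F) is trivial. By Theorem~\ref{thm:Lp}, hypercyclicity and frequent hypercyclicity are both equivalent to (N).

Since $\eta$ is the only invariant probability measure, $\mu\perp\eta$ implies (N). If $\mu$ and $\eta$ are not singular, choose $D$ with $\eta(D)>0$ and $\eta|_D\ll\mu$. Then $\eta|_{f^n(D)}=\eta|_D\circ f^{-n}\ll\mu$ for all $n\ge0$. The sets $f^n(D)$ cover $\eta$-almost all of $X$ by ergodicity. So $\eta\ll\mu$ and (N) fails.
\end{proof}

An \emph{odometer} is the translation by $(1,0,0,\ldots)$ on $X=\prod_i\{0,\ldots,m_i-1\}$, $m_i\ge2$, under addition with carry. It is equipped with a product probability measure $\mu=\bigotimes_i\mu_i$, where all $\mu_i(a)$ are positive.

\begin{corollary}\label{cor:odo}
For an odometer satisfying \eqref{star}, hypercyclicity, chaos, frequent hypercyclicity and ergodicity of $T_f$ are all equivalent to
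\[
\prod_{i\ge1}\ \sum_{a=0}^{m_i-1}\sqrt{\mu_i(a)/m_i}=0 .
\]
\end{corollary}
\begin{proof}
By Kakutani's theorem \cite{Ka}, the product vanishes exactly when $\mu\perp\eta$. The characters have their eigenvalues in $\U$. Now apply Theorems~\ref{thm:group} and~\ref{thm:Lp}.
\end{proof}

Ergodic operators have distributionally irregular vectors \cite[Theorem 1.10]{GM}. So every hypercyclic odometer is both frequently hypercyclic and distributionally chaotic, which answers \cite[Question 2]{DGV}. For the odometer of \cite[Example 4.3]{DP}, the factors with odd $i$ tend to $1/\sqrt2$. That operator is therefore frequently hypercyclic, as asked in \cite[Problem 6.3]{DP}.

We now show that dissipativity cannot be omitted from Theorem~\ref{thm:diss}. Singular quasi-invariant measures for irrational rotations go back to Keane \cite{Ke}. By (F), a frequently hypercyclic $T_f$ always has a non-zero fixed point, so the example has as few periodic points as possible.

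\begin{example}\label{ex:rot}
Let $f(x)=x+\alpha$ be an irrational rotation of $X=\R/\Z$. There is a probability measure $\mu$ such that $T_f$ is invertible and frequently hypercyclic on $L^p(X,\mu)$, and its only periodic points are the constants. In particular, $T_f$ is not chaotic.
\end{example}
\begin{proof}
Since $k!\,\alpha$ is irrational, we can choose integers $n_k\equiv1\pmod{k!}$ with $\operatorname{dist}(n_k\alpha,\Z)\le4^{-k}$. Let $P$ be the fair coin measure on $\Omega=\{0,1\}^\N$, and put $\xi(\omega)=\sum_{k\ge1}\omega_kn_k\alpha\in X$. Let $\mu_j$ be the law of $\xi+j\alpha$, and set $\mu=\frac13\sum_{j\in\Z}2^{-|j|}\mu_j$. Both $f$ and $f^{-1}$ satisfy \eqref{star} with $c=2$. For each $k$, the set $\xi(\Omega)$ is covered by $2^k$ arcs of length $4^{-k}$. Hence $\mu$ is singular, and $T_f$ is frequently hypercyclic by Theorem~\ref{thm:group}.

Suppose that $\varphi\circ f^N=\varphi$. Replacing $\varphi$ by $\varphi/(1+|\varphi|)$, we may assume that $\varphi$ is bounded. The functions $F_j(\omega)=\varphi(\xi(\omega)+j\alpha)$ are defined $P$-a.e., and $F_{j+N}=F_j$. Let $\omega^k$ be $\omega$ with its $k$-th digit changed. Then
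\begin{equation}\label{flip}
F_j(\omega^k)=F_{j+n_k}(\omega)\quad\text{for a.e. $\omega$ with }\omega_k=0.
\end{equation}
For $k\ge N$ the right-hand side is $F_{j+1}(\omega)$, so
\[
\int_{\{\omega_k=0\}}|F_{j+1}-F_j|\dd P\le\int_\Omega|F_j(\omega^k)-F_j(\omega)|\dd P .
\]
Let $k\to\infty$. Approximating in $L^1(P)$ by functions of finitely many digits, we see that the left-hand side tends to $\frac12\int|F_{j+1}-F_j|\dd P$ and the right-hand side tends to $0$. So all the $F_j$ are equal to one function $F$. By \eqref{flip}, $F$ is unchanged when any single digit is changed. By the zero-one law $F$ is constant, and so is $\varphi$.
\end{proof}

\section{Proofs of the Main Results}

Let $T\varphi=w\cdot(\varphi\circ f)$ be a weighted composition operator on $E$. Choose a probability measure $\nu_0$ equivalent to $\mu$, and put $\nu=\sum_{n\ge0}2^{-n-1}\nu_0\circ f^{-n}$. Then $\nu$ is a probability measure equivalent to $\mu$, and $\nu\circ f^{-1}\le2\nu$. We write $L^0$ for the space of complex measurable functions, with convergence in $\nu$-measure. We also set $\tau(z)=z/(1+|z|)$. The map $\tau$ is a homeomorphism of $\C$ onto the open unit disc, and $\tau(\lambda z)=\lambda\tau(z)$ for $\lambda\in\T$.

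\subsection{A rotation model}\label{ss:model}

Suppose that \cF{\Gamma} holds, with $Tv_j=\lambda_jv_j$. Since $w$ has no zeros, each set $\{v_j\neq0\}$ is invariant. So the sets $X_j=\{v_j\ne0\}\setminus\bigcup_{i<j}\{v_i\neq0\}$ form a partition of $X$ into invariant sets, some of which may be null. The function $u=\sum_j2^{-j}\|v_j\|^{-1}v_j\chi_{X_j}\in E_\C$ has no zeros, and
\begin{equation}\label{u}
w\cdot(u\circ f)=\lambda_ju\quad\text{on }X_j .
\end{equation}

Suppose that \cG{\Gamma} holds as well. Let $e_i$ be generating eigenfunctions, with $|e_i|\le1$ and eigenvalues $\gamma_i\in\Gamma$. Let $Z=\{z\in\C:|z|\le1\}^\N$, a compact metrizable space on which $\T^\N$ acts by coordinatewise multiplication. Put
\[
\gamma=(\gamma_i),\qquad Rz=\gamma z,\qquad \pi=(e_i):X\to Z,\qquad\sigma=\nu\circ\pi^{-1}.
\]
Then $R$ is a homeomorphism and $\pi\circ f=R\circ\pi$. Every set in $\cB$ equals $\pi^{-1}(C)$ for some Borel set $C\subseteq Z$. By \eqref{u}, for each bounded Borel function $\psi$ on $Z$,
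\begin{equation}\label{model}
T\big(u\chi_{X_j}\cdot(\psi\circ\pi)\big)=\lambda_j\,u\chi_{X_j}\cdot(\psi\circ R\circ\pi).
\end{equation}
Moreover,
\begin{equation}\label{dense}
\{u\cdot(\psi\circ\pi):\psi\in C(Z)\}\ \text{ is dense in }E_\C .
\end{equation}
Indeed, $uL^\infty$ is dense by (B2). Every element of $L^\infty$ has the form $\psi\circ\pi$ with $\psi$ bounded and Borel. By Lusin's theorem, $\psi$ is the $\sigma$-a.e.\ limit of a uniformly bounded sequence in $C(Z)$, and (B2) applies again.

\begin{lemma}\label{lem:span}
For a subgroup $\Gamma\subseteq\T$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The $\Gamma$-eigenvectors of $T$ span a dense subspace of $E_\C$;
\item some sequence of $\Gamma$-eigenvectors $v_i\in E_\C$ spans a dense subspace of $L^0$;
\item \cF{\Gamma} and \cG{\Gamma} hold.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)\Rightarrow(ii)$. The space $E_\C$ is separable, and it embeds continuously and densely in $L^0$.

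$(ii)\Rightarrow(iii)$. The $v_i$ cannot all vanish on a set of positive measure, so \cF{\Gamma} holds. Define $X_j$ and $u$ from this sequence. By \eqref{u}, the function $e_{ij}=\tau(\chi_{X_j}v_i/u)$ satisfies $e_{ij}\circ f=\lambda_i\lambda_j^{-1}e_{ij}$. Each $v_i/u$ is measurable with respect to the $\sigma$-algebra $\cB_0$ generated by the $e_{ij}$. For $B\in\cB$, the function $u\chi_B$ is an a.e.\ limit of linear combinations of the $v_i$. Dividing by $u$, we see that $B$ agrees with a set of $\cB_0$. This is \cG{\Gamma}.

$(iii)\Rightarrow(i)$. If $\psi$ is a monomial in the coordinates $z_i$ and their conjugates, then by \eqref{model} each $u\chi_{X_j}\cdot(\psi\circ\pi)$ is zero or a $\Gamma$-eigenvector. The sum over $j$ converges to $u\cdot(\psi\circ\pi)$. We conclude by the Stone--Weierstrass theorem and \eqref{dense}.
\end{proof}

\subsection{From recurrence to eigenvectors}

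\begin{lemma}\label{lem:measure}
If $E$ contains no copy of $c_0$ and $T$ is reiteratively hypercyclic, then $T$ has an invariant Borel probability measure with full support.
\end{lemma}
\begin{proof}
Let $F=\{\psi:|\psi|^2\in E\}$ with norm $\|\,|\psi|^2\|^{1/2}$ be the $2$-convexification of $E$. It is a Banach function space; for $E=L^p$ it is $L^{2p}$. It inherits from $E$ the dominated convergence property in (B2). It also inherits the monotone convergence property in (B3), because $(b-a)^2\le b^2-a^2$ for $0\le a\le b$. A sum of $n$ disjoint unit vectors of $F$ has norm at most $\sqrt n$, so $F$ has no sublattice isomorphic to $\ell_1$. By (B3), $F$ is reflexive.

Let $M(z)=z/|z|^{1/2}$, with $M(0)=0$. By (B1) and dominated convergence, the Mazur map $\varphi\mapsto M\circ\varphi$ is a homeomorphism of $E$ onto $F$. In particular $F$ is separable. Since $M$ is multiplicative, this homeomorphism conjugates $T$ to the continuous linear operator $T'\psi=(M\circ w)\cdot(\psi\circ f)$. So $T'$ has a reiteratively hypercyclic vector, and its orbit is a dense set of reiteratively recurrent vectors. Apply Theorem~\ref{thm:GL}(a) to $T'$ and carry the measure back to $E$.
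\end{proof}

\begin{lemma}\label{lem:h}
If $T$ has an invariant Borel probability measure $m$ with full support, then there is a strictly positive $h\in E$ with $|w|\cdot(h\circ f)=h$.
\end{lemma}
\begin{proof}
Choose Borel maps $s_l:E\to E$ with countable range and $\|s_l\varphi-\varphi\|\le2^{-l}$, and fix representatives of their values. Put $V(\varphi,x)=\lim_l(s_l\varphi)(x)$ when the limit exists, and $V(\varphi,x)=0$ otherwise. Then $V$ is jointly measurable, and $V(\varphi,\cdot)=\varphi$ a.e.\ for every $\varphi$.

By Fubini's theorem, for a.e.\ $x$ we have $V(T\varphi,x)=w(x)V(\varphi,f(x))$ for $m$-a.e.\ $\varphi$. As $m$ is invariant, for such $x$ the random variables $|V(\cdot,x)|$ and $|w(x)|\,|V(\cdot,f(x))|$ have the same law under $m$. Hence the quantiles
\[
h_k(x)=\max\big\{t\ge0:\ m\{\varphi:|V(\varphi,x)|\ge t\}\ge1/k\big\},\qquad k\ge1,
\]
which are finite and measurable, satisfy $|w|\cdot(h_k\circ f)=h_k$.

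We claim that $h_k\in E$. Choose $r$ such that the ball $A=\{\|\varphi\|\le r\}$ has $m(A)>1-\frac1{2k}$. For each $x$, the set of $\varphi\in A$ with $|V(\varphi,x)|\ge h_k(x)$ has measure at least $\frac1{2k}$. Therefore
\[
\frac{h_k(x)}{2k}\le\int_A|V(\varphi,x)|\dd m(\varphi)\le\int_A|s_1\varphi|(x)\dd m(\varphi)+\sum_{l\ge1}\int_A|s_{l+1}\varphi-s_l\varphi|(x)\dd m(\varphi).
\]
As a function of $x$, each integral on the right is the sum of an absolutely convergent series in $E$. The first has norm at most $r+1$, and the $l$-th term of the sum has norm at most $2^{1-l}$. This proves the claim.

Let $B$ be the set where all the $h_k$ vanish. For $x\in B$ we have $V(\cdot,x)=0$ $m$-a.e. By Fubini's theorem, the closed subspace $\{\varphi:\varphi\chi_B=0\}$ has full measure. It is thus all of $E$, so $\mu(B)=0$. Take $h=\sum_k2^{-k}h_k/(1+\|h_k\|)$.
\end{proof}

\begin{proposition}\label{prop:nec}
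If $T$ has an invariant Borel probability measure with full support, then its $\T$-eigenvectors span a dense subspace of $E_\C$.
\end{proposition}
\begin{proof}
Take $h$ from Lemma~\ref{lem:h} and put $b=w\cdot(h\circ f)/h$, so that $|b|=1$. Since $\nu\circ f^{-1}\le2\nu$, the operator $S\psi=b\cdot(\psi\circ f)$ is bounded on the complex Hilbert space $H=L^2(\nu)$. Define
\[
J:E\to H,\qquad J\varphi=\tau(\varphi/h).
\]
The map $J$ is bounded, it is continuous by (B1), and $JT=SJ$. Its range contains every real measurable function bounded by $\frac12$. So $J(E)$ spans a dense subspace of $H$, and $H$ is separable.

The reiteratively recurrent vectors of $T$ have full measure, so they are dense in $E$. Their images under $J$ are reiteratively recurrent for $S$ and have bounded orbits. By Theorem~\ref{thm:GL}(b), $J(E)$ lies in the closed span of the $\T$-eigenvectors of $S$. Hence this closed span is $H$.

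If $Se=\lambda e$ with $\lambda\in\T$, then the bounded functions $n\tau(e/n)$ satisfy the same equation and converge to $e$ in $H$. So some sequence $(e_i)$ of bounded $\T$-eigenvectors of $S$ spans a dense subspace of $H$. The functions $he_i$ belong to $E_\C$ and satisfy $T(he_i)=hSe_i$. They span a dense subspace of $L^0$, and Lemma~\ref{lem:span} finishes the proof.
\end{proof}

\subsection{From eigenvectors to an ergodic measure}

\begin{proposition}\label{prop:suf}
If \cF{\T}, \cG{\T} and \textup{(N)} hold, then $T$ is ergodic.
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{ss:model}. Let $G$ be the closed subgroup of $\T^\N\times\T^\N$ generated by $g_0=(\gamma,(\lambda_j))$. We write its elements as $g=(s,t)$, its identity as $1$ and its Haar probability measure as $\mathrm{d}g$. Multiplication by $g_0$ is ergodic on $G$. Define an $R$-invariant probability measure on $Z$ by
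\[
\bar\sigma(C)=\int_G\sigma\{z:sz\in C\}\dd g .
\]

\smallskip\noindent\emph{Step 1: $\sigma\perp\bar\sigma$.} By the Lebesgue decomposition, there is a Borel partition $Z=D\cup Z_1\cup Z_2$ such that $\sigma$ and $\bar\sigma$ are equivalent on $D$, $\bar\sigma(Z_1)=0$ and $\sigma(Z_2)=0$. Let $\rho=\bar\sigma|_D$. Then
\[
\rho\circ R^{-1}\le\bar\sigma\qquad\text{and}\qquad\rho\circ R^{-1}\ll\sigma\circ R^{-1}\le2\sigma .
\]
So $\rho\circ R^{-1}$ vanishes on $Z_1\cup Z_2$, which gives $\rho\circ R^{-1}\le\rho$. The total masses agree, so $\rho$ is $R$-invariant.

Let $\tilde\rho$ be the measure on $X$ with density $\frac{\mathrm{d}\rho}{\mathrm{d}\sigma}\circ\pi$ with respect to $\nu$. For Borel $C\subseteq Z$,
\[
\tilde\rho\big(f^{-1}(\pi^{-1}(C))\big)=\rho(R^{-1}(C))=\rho(C)=\tilde\rho(\pi^{-1}(C)).
\]
Every set in $\cB$ is of the form $\pi^{-1}(C)$ up to a $\mu$-null set, and both $\tilde\rho$ and $\tilde\rho\circ f^{-1}$ vanish on $\mu$-null sets. So $\tilde\rho$ is a finite $f$-invariant measure, and (N) forces $\tilde\rho=0$. Thus $\sigma(D)=0$ and $\sigma(Z_1)=1$.

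\smallskip\noindent\emph{Step 2: equivariant maps of small mean.} For $\psi\in C(Z)$, define $\Phi_\psi:G\to E_\C$ by
\[
\Phi_\psi(g)(x)=t_j\,u(x)\,\psi(s\pi(x)),\qquad g=(s,t),\ x\in X_j .
\]
It depends linearly on $\psi$, and $|\Phi_\psi(g)|\le\|\psi\|_\infty|u|$. By (B2) it is continuous in $g$. By \eqref{model},
\begin{equation}\label{equiv}
T\Phi_\psi(g)=\Phi_\psi(g_0g).
\end{equation}
We claim that, for each non-empty open $U\subseteq E_\C$ and each $\epsilon>0$, there is $\psi\in C(Z)$ with
\begin{equation}\label{small}
\Phi_\psi(1)\in U\qquad\text{and}\qquad\int_G\|\Phi_\psi(g)\|\dd g<\epsilon .
\end{equation}

By \eqref{dense}, choose $\psi_0\in C(Z)$ with $u\cdot(\psi_0\circ\pi)\in U$. There is an increasing sequence of compact subsets of $Z_1$ whose $\sigma$-measures tend to $1$. By (B2), one of them, say $K$, satisfies $u\cdot((\psi_0\chi_K)\circ\pi)\in U$. Put
\[
\psi_k(z)=\psi_0(z)\max\{0,1-k\operatorname{dist}(z,K)\}.
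\]
Then $|\psi_k|\le|\psi_0|$ and $\psi_k\to\psi_0\chi_K$ at every point. So $\Phi_{\psi_k}(1)\in U$ for large $k$.

On the other hand, $\bar\sigma(K)=0$. This means that, for a.e.\ $g=(s,t)$, we have $s\pi(x)\notin K$ for a.e.\ $x$. For such $g$, (B2) gives $\|\Phi_{\psi_k}(g)\|\to0$. By bounded convergence, $\int_G\|\Phi_{\psi_k}(g)\|\dd g\to0$. This proves \eqref{small}.

\smallskip\noindent\emph{Step 3: Baire category.} Let $\cM$ be the closure of $\{\Phi_\psi:\psi\in C(Z)\}$ in the Bochner space $L^1(G;E_\C)$. Every $\Phi\in\cM$ satisfies \eqref{equiv} for a.e.\ $g$. For a non-empty open set $U\subseteq E_\C$, let $\cM_U$ be the set of $\Phi\in\cM$ for which $\Phi^{-1}(U)$ has positive Haar measure.

The set $\cM_U$ is open. Indeed, if $\Phi\in\cM_U$, there is $\delta>0$ such that the ball of radius $\delta$ about $\Phi(g)$ lies in $U$ for a set of $g$ of measure greater than $\delta$. By Markov's inequality, every element of $\cM$ within $\delta^2$ of $\Phi$ then belongs to $\cM_U$.

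The set $\cM_U$ is also dense. Given $\psi'\in C(Z)$ and $\epsilon>0$, take $\psi$ as in \eqref{small} for the open set $U-\Phi_{\psi'}(1)$. Then $\Phi_{\psi'+\psi}$ is within $\epsilon$ of $\Phi_{\psi'}$. It is continuous and maps $1$ into $U$, so it belongs to $\cM_U$.

By Baire's theorem, some $\Phi\in\cM$ lies in $\cM_U$ for every $U$ in a countable base. The image of Haar measure under $\Phi$ then has full support in $E_\C$. By \eqref{equiv}, it is $T$-invariant and ergodic. If $\K=\R$, we take its image under $\operatorname{Re}:E_\C\to E$, which is continuous, onto and commutes with $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:E}}

The implications $(c)\Rightarrow(b)\Rightarrow(a)$ hold for all operators. Proposition~\ref{prop:nec} gives $(c)\Rightarrow(d)$, and Proposition~\ref{prop:suf} gives $(e)\Rightarrow(c)$. If $E$ contains no copy of $c_0$, then Lemma~\ref{lem:measure} and Proposition~\ref{prop:nec} give $(a)\Rightarrow(d)$.

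\smallskip\noindent\emph{Proof of $(d)\Rightarrow(e)$.} Conditions \cF{\T} and \cG{\T} follow from Lemma~\ref{lem:span}. Suppose that $\rho\ll\mu$ is an $f$-invariant probability measure, and let $\varphi$ be a hypercyclic vector. By \eqref{u},
\[
|T^n\varphi|/|u|=\big(|\varphi|/|u|\big)\circ f^n ,
\]
so the law of this function under $\rho$ does not depend on $n$. But the orbit of $\varphi$ approaches both $0$ and $|u|$. By (B1), these functions tend a.e.\ to $0$ along one sequence of indices and to $1$ along another. This contradiction proves (N).

\smallskip\noindent\emph{Proof of the statement on chaos.} By Lemma~\ref{lem:span}, the periodic points are dense if and only if \cF{\U} and \cG{\U} hold. When they do, $T$ is hypercyclic if and only if (N) holds, by $(d)\Leftrightarrow(e)$. \qed

\subsection{Proof of Theorem \ref{thm:Lp}}

The space $L^p(X)$ contains no copy of $c_0$. So it suffices to check that, for $T_f$, Condition \cF{\Gamma} is equivalent to (F) for every $\Gamma$. If $v\in L^p$ is a $\Gamma$-eigenvector, then the sets $\{|v|>1/k\}$ are invariant, have finite measure and cover $\{v\ne0\}$. Conversely, the indicator function of an invariant set of finite measure is a fixed point of $T_f$. \qed

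\subsection{Proof of Theorem \ref{thm:diss}}

Corollary~\ref{cor:chaos} gives $(c)\Rightarrow(b)$, and $(b)\Rightarrow(a)$ is trivial.

\smallskip\noindent\emph{Proof of $(a)\Rightarrow(c)$.} By Theorem~\ref{thm:E}, the model of Section~\ref{ss:model} is available. Every measurable set is a countable disjoint union of wandering sets, each contained in some $X_j$. By (B2), the functions $u\chi_W$, with $W$ such a wandering set, span a dense subspace of $E_\C$. The periodic points form a subspace, so it is enough to approximate each $u\chi_W$ by periodic points.

Let $W\subseteq X_j$ be wandering, and write $W=\pi^{-1}(C)$. Then $\sigma(C\cap R^{-n}(C))=0$ for $n\ge1$. Replacing $C$ by $C\setminus\bigcup_{n\ge1}R^{-n}(C)$, we may assume that the sets $R^n(C)$, $n\in\Z$, are pairwise disjoint. Put
\[
\psi_N=\sum_{k\in\Z}\lambda_j^{-kN}\chi_{R^{kN}(C)} .
\]
Then $|\psi_N|\le1$, $\psi_N\circ R^N=\lambda_j^{-N}\psi_N$, and $\psi_N\to\chi_C$ at every point as $N\to\infty$. By \eqref{model}, the function $u\chi_{X_j}\cdot(\psi_N\circ\pi)$ is fixed by $T^N$. By (B2), it converges to $u\chi_W$.

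\smallskip\noindent\emph{Proof of the last assertion.} By Theorem~\ref{thm:DP}, (SC) implies (c), and by Theorem~\ref{thm:Lp}, (c) implies (F). Assume (F), and let $\mu(B)<\infty$ and $\epsilon>0$. There are an invariant set $Y$ of finite measure and wandering sets $W_1,\ldots,W_k$ such that $B'=B\cap Y\cap\bigcup_iW_i$ satisfies $\mu(B\setminus B')<\epsilon$. For each $i$, the sets $f^n(W_i\cap Y)$, $n\in\Z$, are disjoint subsets of $Y$. Hence $\sum_{n\in\Z}\mu(f^n(B'))\le k\mu(Y)<\infty$, which is (SC). \qed

\subsection{Proof of Theorem \ref{thm:SC}}

One implication is part of Theorem~\ref{thm:DP}. Assume (FHC), and let $\varphi\in\cH_0$. By unconditional convergence, the sums $\sum_{n\le N}\pm\,\varphi\circ f^n$ are bounded in $L^p$, uniformly in $N$ and in the signs. Averaging over the signs and using Khintchine's inequality, we get
\[
\Big(\sum_{n\ge1}|\varphi\circ f^n|^2\Big)^{1/2}\in L^p .
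\]
In particular, $\varphi\circ f^n\to0$ a.e.

Let $\mathcal C$ be the conservative part of $f$ in the Hopf decomposition. For each $\delta>0$, almost every point of $\mathcal C\cap\{|\varphi|>\delta\}$ returns to this set infinitely often \cite[Section 1.3]{Kr}. Hence $\varphi=0$ on $\mathcal C$. As $\cH_0$ is dense, $\mu(\mathcal C)=0$ and $f$ is dissipative. Since (FHC) also implies chaos, Theorem~\ref{thm:DP} yields (SC). \qed

\section{Problems and final comments}

On spaces that contain $c_0$, Theorem~\ref{thm:E} characterizes ergodicity and chaos, but it does not characterize frequent hypercyclicity. For weighted shifts on $c_0$, a combinatorial characterization is given in \cite{BR}.

\begin{prob}
Which weighted composition operators are frequently hypercyclic when $E$ contains $c_0$? Does Corollary~\ref{cor:inverse} remain true in that case?
\end{prob}

The measures built in Proposition~\ref{prop:suf} come from group rotations, so they are never weakly mixing. A mixing measure with full support does not always exist: the operator in \cite[Example 4.3]{DP} is ergodic by Corollary~\ref{cor:odo}, but it is not topologically mixing.

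\begin{prob}
For which maps $f$ does $T_f$ have a mixing invariant measure with full support on $L^p(X)$?
\end{prob}

\end{document}
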